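# A short proof of the oracle property for partially linear additive quantile regression in ultra-high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherwood and Wang (2016) showed that the oracle estimator in a partially linear additive quantile regression model is, with probability tending to one, a local minimizer of the SCAD or MCP penalized objective function. We give a short proof of this theorem. Earlier arguments analyze the subgradient of the loss at the random oracle estimator. We instead bound the loss at no more than $2p_n$ nonrandom points and apply Jensen's inequality. The same proof covers larger models, smaller tuning parameters and weaker signals. Two design requirements that the original argument uses are made explicit, and examples show that neither can be omitted.

*Key words and phrases.* Quantile regression, oracle property, nonconvex penalty, partially linear model, convexity.

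## 1. Introduction

We consider independent observations $(Y_i,\mathbf x_i,\mathbf z_i)$, $i=1,\dots,n$, with $\mathbf x_i\in\mathbb R^{p_n}$ and $\mathbf z_i\in[0,1]^d$, that follow the model

$$
Y_i=\mathbf x_i'\beta_0+g_0(\mathbf z_i)+\varepsilon_i,\qquad P(\varepsilon_i\le 0\mid \mathbf x_i,\mathbf z_i)=\tau. \tag{1.1}
$$

The level $\tau\in(0,1)$, the dimension $d$ and the additive function $g_0$ are fixed. The vector $\beta_0$ is sparse, and $p_n$ may grow exponentially with a power of $n$. Sherwood and Wang (2016), hereafter SW, approximate $g_0$ by splines and place a nonconvex penalty on $\beta$. Their main result, Theorem 3.1, says that the estimator computed with knowledge of the support of $\beta_0$ is a local minimizer of the penalized objective function with probability tending to one.

The difficulty is to show that no inactive covariate can decrease the loss quickly. The usual measure of this decrease is the subgradient at the oracle estimator. It is a discontinuous function of a random point, and it must be bounded in all inactive coordinates at once. SW bound it by empirical process arguments in their supplement, after deriving a linear approximation to the oracle estimator. They then apply the convex-differencing criterion of Tao and An (1997), as Wang, Wu and Li (2012) had done for linear models.

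Fan, Xue and Zou (2014) and, uniformly over quantile levels, Jacobson, Ham and Sherwood (2026) also reduce oracle properties to a bound on this subgradient. Tan, Wang and Zhou (2022) smooth the loss, which changes the estimator. Sherwood and Maidman (2022) treat additive models with a group penalty.

Our proof does not use the subgradient. Start from the *true* parameter and move one inactive coefficient by $\pm t$. The resulting points are nonrandom, so Hoeffding's inequality bounds the loss at all of them. Every parameter value can be averaged with these points so that its inactive coefficients cancel, and the loss at that average is at least the oracle loss. Convexity then gives the required lower bound on the whole parameter space. The only supremum over an infinite set is the one in the standard consistency proof for the oracle estimator, and it does not involve the inactive covariates.

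The individual tools are known. Our Lemma 1 is a primal form of the classical bound on Lagrange multipliers by the objective gap at a Slater point; see Nedić and Ozdaglar (2009). The consistency proof combines the convexity argument of Hjort and Pollard (1993) with symmetrization and contraction, as in van de Geer (2008), Belloni and Chernozhukov (2011) and Fan, Fan and Barut (2014). What we add is the use of the multiplier bound at nonrandom points to obtain the oracle property, which we have not seen elsewhere.

Section 2 gives the conditions, including two corrections to those printed in SW, and a bound for the oracle estimator. Section 3 states the main theorem. Section 4 shows why the corrections are needed. All proofs of the results in Sections 2 and 3 are in the Appendix, and none uses a result of SW.

## 2. Partially linear additive quantile regression with known active set

Let $A=\{j:\beta_{0j}\ne0\}$ and $q_n=|A|$. Let $X_A$ be the $n\times q_n$ matrix of active covariates.

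### 2.1. Oracle estimator

**Definition.** Write $r=s+v$, with $s$ a positive integer and $v\in(0,1]$. The class $\mathcal H_r$ consists of the functions on $[0,1]$ whose $s$th derivative is Hölder continuous of order $v$. The vector space $\mathcal G$ consists of the sums $g_1(z_1)+\dots+g_d(z_d)$ with each $g_k\in\mathcal H_r$.

The vector $\Pi(\mathbf z)$ contains the constant 1 and, for each coordinate of $\mathbf z$, the B-splines of fixed order $l+1\ge r$ with $k_n$ quasi-uniform internal knots. For $g_0\in\mathcal G$, spline approximation theory [Schumaker (1981)] provides a nonrandom $\xi_0$ such that

$$
b_n:=\sup_{\mathbf z}|\Pi(\mathbf z)'\xi_0-g_0(\mathbf z)|=O(k_n^{-r}). \tag{2.1}
$$

With $\rho_\tau(u)=u\{\tau-I(u<0)\}$, the loss is

$$
Q(\beta,\xi)=n^{-1}\sum_{i=1}^n\rho_\tau\{Y_i-\mathbf x_i'\beta-\Pi(\mathbf z_i)'\xi\}.
$$

An *oracle estimator* $(\hat\beta,\hat\xi)$ is any minimizer of $Q$ subject to $\beta_j=0$ for $j\notin A$. One exists because $Q$ is nonnegative, convex and piecewise linear. The number of free parameters is $m_n=q_n+d(k_n+l+1)+1$.

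### 2.2. Asymptotic properties

Let $F_i$ and $f_i$ be the conditional distribution function and density of $\varepsilon_i$ given $(\mathbf x_i,\mathbf z_i)$. As in SW, for $j\in A$ let $h_j^*$ minimize $\sum_iE[f_i(0)\{x_{ij}-h(\mathbf z_i)\}^2]$ over $h\in\mathcal G$. The matrix $\Delta_n$ has entries $\delta_{ij}=x_{ij}-h_j^*(\mathbf z_i)$ and rows $\delta_i'$.

For a function $h(\mathbf x,\mathbf z)$, write $h_i=h(\mathbf x_i,\mathbf z_i)$ and

$$
\|h\|^2=n^{-1}\sum_{i=1}^nEh_i^2,\qquad \|h\|_\infty=\max_i\operatorname{ess\,sup}|h_i|.
$$

Vector norms are written $|\cdot|_1$, $|\cdot|_2$ and $|\cdot|_\infty$. The letter $C$ stands for constants that are free of $n$ and need not be equal.

**Condition 1** (Errors). Each $f_i$ is continuous. For some positive constants $c_0,\underline f,\bar f$, we have $\underline f\le f_i(u)\le\bar f$ whenever $|u|\le c_0$.

**Condition 2** (Linear covariates). For some positive constants $M_1,C_1,C_2$, we have $|x_{ij}|\le M_1$ for all $i,j$, and

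$$
\lambda_{\min}(n^{-1}E\Delta_n'\Delta_n)\ge C_1,\qquad \lambda_{\max}(n^{-1}EX_A'X_A)\le C_2 .
$$

**Condition 3** (Smoothness). $g_0\in\mathcal G$, with $r>1.5$.

**Condition 4** (Number of knots). $k_n\asymp n^{1/(2r+1)}$.

**Condition 5** (Model size). $q_n=O(n^{C_3})$, where $C_3<1/3$.

**Condition Z** (Nonlinear covariates). Every spline $g=\Pi'\xi$ satisfies $\|g\|_\infty\le C\sqrt{k_n}\,\|g\|$.

The numbering follows SW. We drop their bounds on $f_i'$ and $E\delta_{ij}^4$, and we require the eigenvalue bounds only for the expected matrices. There are also two corrections.

1. SW print the lower bound in Condition 2 with $\lambda_{\max}$. It must be read as $\lambda_{\min}$: their Lemma 5 needs a bounded inverse of a weighted version of $n^{-1}\Delta_n'\Delta_n$.
2. SW list no condition on the law of $\mathbf z_i$, but their proof uses the sample form of Condition Z, which is part (4) of their Lemma 2. Condition Z holds under the customary assumption [Stone (1985)] that the density of $\mathbf z_i$ is bounded away from zero on $[0,1]^d$. We verify this in Section A.3.

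Section 4 shows that the main theorem is false without either correction.

**Theorem 2.1.** *Assume Conditions 1–4 and Z. Let $t=t_n>0$ satisfy $\sqrt{m_n/n}=o(t)$ and $t\sqrt{m_n}\to0$. With probability tending to one, every oracle estimator satisfies*

$$
|\hat\beta-\beta_0|_2\le Ct\qquad\text{and}\qquad Q(\beta_0,\xi_0)\le Q(\hat\beta,\hat\xi)+t^2. \tag{2.2}
$$

## 3. Nonconvex penalized estimation with ultra-high dimensional covariates

### 3.1. Penalized objective function

The penalized objective function is

$$
Q^P(\beta,\xi)=Q(\beta,\xi)+\sum_{j=1}^{p_n}p_\lambda(|\beta_j|),
$$

where $p_\lambda(0)=0$. The SCAD penalty [Fan and Li (2001)] has $p_\lambda'(u)=\min\{\lambda,(a\lambda-u)_+/(a-1)\}$ with $a>2$. The MCP [Zhang (2010)] has $p_\lambda'(u)=(\lambda-u/a)_+$ with $a>1$. We use only two properties, which both penalties have:

$$
p_\lambda\text{ is constant on }[a\lambda,\infty),\qquad p_\lambda(u)\ge\tfrac34\lambda u\quad\text{for }0\le u\le\lambda/2. \tag{3.1}
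$$

### 3.2. Asymptotic theory

**Condition 6** (Signal strength). $\min_{j\in A}|\beta_{0j}|\ge C_5n^{-(1-C_4)/2}$, where $C_5>0$ and $2C_3<C_4<1$.

The next lemma replaces both the subgradient analysis and the convex-differencing criterion. It is deterministic. We write $e_j$ for the $j$th coordinate vector.

**Lemma 1.** *Let $(\hat\beta,\hat\xi)$ be an oracle estimator and let $t,\gamma>0$. If*

$$
Q(\beta_0\pm te_j,\xi_0)\le Q(\hat\beta,\hat\xi)+\gamma t\qquad\text{for both signs and all }j\notin A, \tag{3.2}
$$

*then $Q(\beta,\xi)\ge Q(\hat\beta,\hat\xi)-\gamma\sum_{j\notin A}|\beta_j|$ for all $(\beta,\xi)$.*

Let $\mathcal E_n(\lambda)$ denote the set of local minimizers of $Q^P$.

**Theorem 3.1.** *Assume Conditions 1–6 and Z, and let $p_\lambda$ be the SCAD or MCP penalty. Suppose that*

$$
\lambda=o(n^{-(1-C_4)/2}),\qquad n^{-1/2}(q_n+k_n)=o(\lambda),\qquad \log p_n=o(n\lambda^2). \tag{3.3}
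$$

*With probability tending to one, every oracle estimator satisfies*

$$
Q^P(\beta,\xi)\ge Q^P(\hat\beta,\hat\xi)+\frac\lambda4\sum_{j\notin A}|\beta_j| \tag{3.4}
$$

*for all $\xi$ and all $\beta$ with $|\beta-\hat\beta|_\infty\le\lambda/2$. In particular, $P\{(\hat\beta,\hat\xi)\in\mathcal E_n(\lambda)\}\to1$.*

*The conclusion still holds if Conditions 5 and 6 and (3.3) are replaced by the weaker requirements*

$$
m_n^2=o(n),\qquad m_n+\log p_n=o(n\lambda^2),\qquad \min_{j\in A}|\beta_{0j}|\ge(a+1)\lambda\ \text{ for large }n. \tag{3.5}
$$

**Remark.** The first part contains Theorem 3.1 of SW. The second part allows $q_n=o(n^{1/2})$ in place of $q_n=O(n^{C_3})$ with $C_3<1/3$. It also lowers the order that $\lambda$ must exceed from $m_n/\sqrt n$ to $\sqrt{m_n/n}$, apart from the unchanged requirement involving $\log p_n$. No moment of the errors is needed, and the oracle estimator need not be unique.

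## 4. Discussion

The argument uses no property of the observations that the oracle fit interpolates, and no linear approximation to the oracle estimator. Such an approximation is relevant to asymptotic normality, which is a separate result of SW and is not treated here. We close with two examples that justify the corrections in Section 2.2. The proof of Theorem 3.1 does not depend on them.

*The smallest eigenvalue.* Let $\beta_{01}=\beta_{02}=1$ be the only nonzero coefficients, and let $x_{i1}=x_{i2}$ be a random sign independent of $(\mathbf z_i,\varepsilon_i)$. Then $\Delta_n=X_A$, and both largest eigenvalues printed in SW equal 2. The loss depends on these coefficients only through their sum, which is estimated consistently. Hence some oracle estimator has $\hat\beta_1=\lambda/2$ and $\hat\beta_2$ close to 2. Decreasing $\beta_1$ with the sum held fixed lowers $Q^P$.

*The law of $\mathbf z_i$.* In this example the law of $\mathbf z_i$ depends on $n$. Take $\tau=1/2$, $d=l=1$, $r=2$, $g_0=0$, $\beta_0=(1,0)'$ and $\lambda=n^{-1/4}$. Generate the following variables independently:

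- $x_{i1}$ is a random sign;
- $w_i=n$ with probability $1/n$, and otherwise $w_i$ is a random sign;
- $v_i$ has a smooth symmetric density supported on $[-1,1]$ and positive at zero;
- $\zeta_i$ equals $0,1,-1$ with probabilities $1/2,1/4,1/4$.

Set

$$
z_i=(1+w_i)/n^2,\qquad x_{i2}=w_iI(w_i\ne n),\qquad \varepsilon_i=v_i+10n\zeta_iI(w_i=n).
$$

All the printed hypotheses of SW hold with $C_3=1/4$ and $C_4=3/4$, as does the first correction. For large $n$, all $z_i$ lie in the first knot interval, so oracle fits have the form $(1+b)x_{i1}+\alpha+\gamma w_i$. With probability tending to $1/(2e)$, exactly one observation $i_0$ has $w_{i_0}=n$, it has $\zeta_{i_0}\ne0$, and the four sign patterns of $(x_{i1},w_i)$ have frequencies $1/4+o(1)$.

On this event, put $T=\max(|\alpha|,|b|,|\gamma|)$. The observations other than $i_0$ contribute at least $\{(1-o(1))T-1\}/2$ to $Q$. If $T<4$, observation $i_0$ contributes at least $(6n-9)/(2n)$. Thus the oracle loss is at least 1 for large $n$. It is also at most $Q(\beta_0,0)\le6$, so $T$ is bounded at every oracle estimator.

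Now put $\gamma^*=\varepsilon_{i_0}/n$. The point with $\beta=(1,-\gamma^*)'$ and spline part $\gamma^*w_i$ has loss at most $1/2$. Moving a fraction $s$ of the way from an oracle estimator to this point lowers $Q$ by at least $s/2$ and changes the penalty by $O(\lambda s)$. So no oracle estimator is a local minimizer on this event.

## Appendix

### A.1. Derivation of the results in Section 2

#### A.1.1. Notation

Let $V$ be the space of functions $h=\mathbf x'b+\Pi(\mathbf z)'\xi$ with $b_j=0$ for $j\notin A$, where functions that agree almost surely are identified. Then $\dim V\le m_n$.

Put $u_i=\Pi(\mathbf z_i)'\xi_0-g_0(\mathbf z_i)$, so that $|u_i|\le b_n$. By (2.1) and Condition 4, $b_n=O(\sqrt{m_n/n})$. For any bounded $h$, define

$$
D(h)=n^{-1}\sum_{i=1}^n\{\rho_\tau(\varepsilon_i-u_i-h_i)-\rho_\tau(\varepsilon_i-u_i)\}.
$$

This is the change in the loss when $h$ is added to the fit at $(\beta_0,\xi_0)$. The function $D$ is convex and $D(0)=0$. Its $i$th summand is a 1-Lipschitz function of $h_i$, and is therefore bounded by $|h_i|$.

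We use two standard inequalities.

*Hoeffding's inequality* [Hoeffding (1963)]. If $S$ is the average of $n$ independent variables with values in $[-B,B]$, then $P(S-ES>y)\le\exp\{-ny^2/(2B^2)\}$ for $y>0$.

*Symmetrization and contraction* [Ledoux and Talagrand (1991), Lemma 6.3 and Theorem 4.12]. Let $\mathcal F$ be a separable, uniformly bounded class of functions. Let $\phi_i$ be 1-Lipschitz functions with $\phi_i(0)=0$, where $\phi_i$ may depend on the $i$th observation. If $\sigma_i$ are independent random signs, independent of the data, then

$$
E\sup_{h\in\mathcal F}\Big|\sum_i\{\phi_i(h_i)-E\phi_i(h_i)\}\Big|\le4E\sup_{h\in\mathcal F}\Big|\sum_i\sigma_ih_i\Big|. \tag{A.1}
$$

#### A.1.2. Two elementary lemmas

**Lemma 2.** *Every $h=\mathbf x'b+g\in V$, where $g$ is the spline part, satisfies $|b|_2\le C\|h\|$ and $\|h\|_\infty\le C\sqrt{m_n}\,\|h\|$.*

*Proof.* The definition of $h_j^*$ gives $\sum_iE\{f_i(0)\delta_{ij}\tilde g(\mathbf z_i)\}=0$ for all $\tilde g\in\mathcal G$. Since $\mathcal G$ contains the additive polynomials, the Weierstrass theorem extends this to every continuous additive $\tilde g$. Take $\tilde g=g+\sum_{j\in A}b_jh_j^*$, so that $h_i=\delta_i'b_A+\tilde g(\mathbf z_i)$. The two terms are orthogonal, and hence

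$$
\bar f\|h\|^2\ge n^{-1}\sum_iE\{f_i(0)h_i^2\}\ge n^{-1}\sum_iE\{f_i(0)(\delta_i'b_A)^2\}\ge\underline fC_1|b|_2^2 .
$$

It follows that $\|g\|\le\|h\|+\sqrt{C_2}\,|b|_2\le C\|h\|$. By Condition Z,

$$
\|h\|_\infty\le M_1\sqrt{q_n}\,|b|_2+C\sqrt{k_n}\,\|g\|\le C\sqrt{m_n}\,\|h\|.\qquad\square
$$

**Lemma 3.** *If $h$ is a nonrandom function with $\|h\|_\infty+b_n\le c_0$, then*

$$
\tfrac12\underline f\|h\|^2-\bar fb_n\|h\|\le ED(h)\le\tfrac12\bar f\|h\|^2+\bar fb_n\|h\|.
$$

*Proof.* Given the covariates, the $i$th summand of $D(h)$ has mean

$$
\int_{u_i}^{u_i+h_i}\{F_i(s)-\tau\}\,ds=h_i\{F_i(u_i)-\tau\}+\tfrac12f_i(s_i)h_i^2
$$

for some $|s_i|\le c_0$, by Taylor's theorem. Since $F_i(0)=\tau$, we have $|F_i(u_i)-\tau|\le\bar fb_n$. Now average over $i$, take expectations and use $n^{-1}\sum_iE|h_i|\le\|h\|$. $\square$

#### A.1.3. Proof of Theorem 2.1

Let $\mathcal B=\{h\in V:\|h\|\le t\}$ and $Z_n=\sup_{h\in\mathcal B}|D(h)-ED(h)|$. Choose an orthonormal basis $\{\varphi_k\}$ of $V$. By (A.1) and the Cauchy–Schwarz inequality,

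$$
EZ_n\le4t\Big[\sum_kE\Big\{n^{-1}\sum_i\sigma_i\varphi_k(\mathbf x_i,\mathbf z_i)\Big\}^2\Big]^{1/2}\le4t\sqrt{m_n/n}=o(t^2).
$$

By Lemma 2, $\|h\|_\infty\le Ct\sqrt{m_n}\to0$ uniformly on $\mathcal B$. So Lemma 3 applies for large $n$ and gives

$$
D(h)\ge\tfrac12\underline f\|h\|^2-(\bar fb_nt+Z_n)\qquad\text{for all }h\in\mathcal B.
$$

The term in parentheses is $o_p(t^2)$. Thus, with probability tending to one, $D\ge-t^2$ on $\mathcal B$ and $D>0$ on the boundary of $\mathcal B$. Since $D$ is convex and $D(0)=0$, it is then positive on all of $V\setminus\mathcal B$.

For any oracle estimator, the function $\hat h=\mathbf x'(\hat\beta-\beta_0)+\Pi'(\hat\xi-\xi_0)$ belongs to $V$ and satisfies

$$
D(\hat h)=Q(\hat\beta,\hat\xi)-Q(\beta_0,\xi_0)\le0.
$$

Therefore $\hat h\in\mathcal B$. Lemma 2 gives the first inequality in (2.2), and $D(\hat h)\ge-t^2$ is the second. $\square$

### A.2. Derivation of the results in Section 3

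#### A.2.1. Proof of Lemma 1

Fix $(\beta,\xi)$, and put $S=\sum_{j\notin A}|\beta_j|$ and $\hat Q=Q(\hat\beta,\hat\xi)$. Give weight $t$ to the point $(\beta,\xi)$. For each $j\notin A$, give weight $|\beta_j|$ to the point $(\beta_0-t\operatorname{sgn}(\beta_j)e_j,\ \xi_0)$.

For $j\notin A$, the $j$th coordinate of the weighted average is $(t\beta_j-t\beta_j)/(t+S)=0$. The loss at the average is therefore at least $\hat Q$. By Jensen's inequality and (3.2),

$$
(t+S)\hat Q\le t\,Q(\beta,\xi)+S(\hat Q+\gamma t).
$$

This rearranges to $Q(\beta,\xi)\ge\hat Q-\gamma S$. $\square$

#### A.2.2. Proof of Theorem 3.1

Conditions 3–5 give $m_n=o(n^{1/3})$. By (3.3) and Condition 6, $m_n^2=o(n\lambda^2)$ and $\lambda=o(\min_{j\in A}|\beta_{0j}|)$. So (3.5) holds, and we may work under (3.5) alone.

By (3.5), $\sqrt{m_n/n}$ is of smaller order than $\min(\lambda,m_n^{-1/2})$. Let $t$ be the geometric mean of these two quantities. Then Theorem 2.1 applies and $t=o(\lambda)$.

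For $j\notin A$, the function $h=\pm tx_j$ has $\|h\|\le\|h\|_\infty\le M_1t\to0$. Lemma 3 gives $ED(h)\le Ct^2$, uniformly in $j$. By Hoeffding's inequality,

$$
P\Big\{\max_{j\notin A,\ \pm}D(\pm tx_j)>Ct^2+\frac{\lambda t}4\Big\}\le2p_n\exp\Big(-\frac{n\lambda^2}{32M_1^2}\Big)\to0.
$$

Combine this with (2.2) and $t=o(\lambda)$. With probability tending to one, every oracle estimator satisfies

$$
Q(\beta_0\pm te_j,\xi_0)\le Q(\hat\beta,\hat\xi)+(C+1)t^2+\frac{\lambda t}4\le Q(\hat\beta,\hat\xi)+\frac{\lambda t}2\qquad(j\notin A)
$$

and

$$
|\hat\beta_j|\ge(a+1)\lambda-Ct\ge(a+\tfrac12)\lambda\qquad(j\in A).
$$

On this event, let $|\beta-\hat\beta|_\infty\le\lambda/2$ and let $\xi$ be arbitrary. Lemma 1 with $\gamma=\lambda/2$ gives

$$
Q(\beta,\xi)-Q(\hat\beta,\hat\xi)\ge-\frac\lambda2\sum_{j\notin A}|\beta_j|.
$$

We have $|\beta_j|\ge a\lambda$ for $j\in A$ and $|\beta_j|\le\lambda/2$ for $j\notin A$, so (3.1) gives

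$$
\sum_{j=1}^{p_n}\{p_\lambda(|\beta_j|)-p_\lambda(|\hat\beta_j|)\}\ge\frac{3\lambda}4\sum_{j\notin A}|\beta_j|.
$$

Adding the last two inequalities yields (3.4). $\square$

### A.3. Verification of Condition Z

Suppose that each $\mathbf z_i$ has density at least $c>0$ on $[0,1]^d$. Write a spline as $g=\alpha+\sum_kg_k(z_k)$ with $\int_0^1g_k=0$. Then

$$
\|g\|^2\ge c\int_{[0,1]^d}g^2=c\Big(\alpha^2+\sum_k\int_0^1g_k^2\Big).
$$

On each knot interval $I$, the function $g_k$ is a polynomial of degree at most $l$. Equivalence of norms and rescaling give $\sup_Ig_k^2\le C|I|^{-1}\int_Ig_k^2$, and quasi-uniformity gives $|I|^{-1}\le Ck_n$. Hence

$$
\sup g^2\le(d+1)\Big(\alpha^2+\sum_k\sup g_k^2\Big)\le Ck_n\|g\|^2.\qquad\square
$$
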